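\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Triangle lattices and hypergeometric monodromy]
{Complex hyperbolic triangle lattices\\and hypergeometric monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parker showed that, with three exceptions, the lattices in ${\rm PU}(2,1)$
constructed by Deraux, Parker and Paupert are commensurable to monodromy groups
of third order hypergeometric equations. We give a short proof, and we remove
the exceptions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
It has been known since Schwarz \cite{Sch} that Fuchsian triangle groups arise
from the monodromy of the hypergeometric equation of Gauss. One dimension
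higher, the part of triangle groups is played by subgroups of ${\rm PU}(2,1)$
generated by three complex reflections. Mostow \cite{Mo} found the first
non-arithmetic lattices of this kind, and Deligne and Mostow \cite{DM} related
them to hypergeometric functions of two variables. Deraux, Parker and Paupert
\cite{DPP1}, \cite{DPP} later constructed further lattices, some of them from
triangles found by Thompson \cite{Th}.

One may also keep a single variable and raise the order of the equation. The
resulting monodromy groups were described by Levelt \cite{Le} and by Beukers and
Heckman \cite{BH}. Parker \cite{Pa} connected them with the lattices of
\cite{DPP} in the following theorem, of which we give a simpler proof. When a
monodromy group is compared with a lattice, we always mean its image in
${\rm PGL}(3,{\mathbb C})$.

\begin{theorem}[Parker]\label{thm-main}
Let $\Gamma<{\rm PU}(2,1)$ be any lattice constructed in \cite{DPP} other than
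${\mathcal T}(p,{\bf E}_2)$ with $p=3,\,6,\,12$. Then $\Gamma$ is commensurable
to the monodromy group of a third order hypergeometric equation.
\end{theorem}

In fact we show that each of these lattices is equal to such a group, except that
for ${\mathcal T}(4,{\bf E}_2)$ we pass to an extension of index at most 3.
As in \cite{Pa}, the theorem yields:

\begin{corollary}
Each of the 22 commensurability classes of non-arithmetic lattices listed in
\cite{DPP} contains the monodromy group of a third order hypergeometric equation.
\end{corollary}

We make no claim about the further class recently found by Yu \cite{Yu}.
The three lattices left out of Theorem~\ref{thm-main} are arithmetic. A separate
argument shows that they need not be excluded.

\begin{theorem}\label{thm-extra}
For $p=3,\,6,\,12$ the lattice ${\mathcal T}(p,{\bf E}_2)$ has finite index in the
monodromy group of a third order hypergeometric equation.
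\end{theorem}

Parker divides the lattices into five families. For each he finds two generators,
adjoining a symmetry in three of the families, and puts them into Levelt's normal
form by an explicit matrix calculation. We keep his plan of looking for two
generators, and shorten it in two ways. First, no normal form or change of basis
is needed: by an argument of Beukers and Heckman, an irreducible group generated
by a complex reflection and \emph{any} other element is a monodromy group.
Secondly, nine of the ten non-equilateral families in \cite{DPP} are handled
together, by conjugating with the single word $R_3R_1R_2R_3$. This replaces three
of Parker's five cases. For two of them it recovers generating pairs equivalent
to his. For the third it gives a different pair, inside the lattice itself, so
that the theory of two-fold symmetric groups is not required. For the remaining
family we use a symmetry from \cite{DPP}, in the same way as Parker.

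Section~\ref{sec-hyp} contains what we need about hypergeometric equations, and
Section~\ref{sec-groups} lists the lattices. Theorem~\ref{thm-main} is proved in
Sections~\ref{sec-equi} to \ref{sec-344}, and Theorem~\ref{thm-extra} in
Section~\ref{sec-extra}.

\section{Hypergeometric equations and their monodromy}\label{sec-hyp}

Write $\theta=z\frac{d}{dz}$. The third order hypergeometric equation with
parameters $\alpha_j,\,\beta_j\in{\mathbb C}$ is
\begin{equation}\label{eq-hyp}
\bigl((\theta+\beta_1-1)(\theta+\beta_2-1)(\theta+\beta_3-1)
-z(\theta+\alpha_1)(\theta+\alpha_2)(\theta+\alpha_3)\bigr)w=0.
\end{equation}
We quote one result about it.

\begin{theorem}[Levelt \cite{Le}; Proposition 3.2 and Theorem 3.5 of \cite{BH}]
\label{thm-levelt}
Let $A,\,B\in{\rm GL}(3,{\mathbb C})$ have eigenvalues $e^{2\pi i\alpha_j}$ and
$e^{2\pi i\beta_j}$ respectively. If $A$ and $B$ have no common eigenvalue and
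$B-A$ has rank one, then $\langle A,B\rangle$ is conjugate to the monodromy group
of \eqref{eq-hyp}.
\end{theorem}

The condition on eigenvalues is automatic for irreducible groups. This is due to
Beukers and Heckman (Proposition 3.3 of \cite{BH}); we include the proof.

\begin{lemma}\label{lem-levelt}
Let $R,\,A\in{\rm GL}(3,{\mathbb C})$, where $R-I$ has rank one. If
$\langle R,A\rangle$ acts irreducibly on ${\mathbb C}^3$, then it is conjugate to
the monodromy group of an equation \eqref{eq-hyp}.
\end{lemma}

\begin{proof}
Put $B=RA$. Then $B-A$ has rank one, say $B-A=vf$ for a column $v$ and a row $f$.
Suppose $\lambda$ is a common eigenvalue, and choose a non-zero column $x$ and
a non-zero row $y$ with $Ax=\lambda x$ and $yB=\lambda y$. Then
$$
(yv)(fx)=y(B-A)x=0.
$$
If $fx=0$, both $A$ and $B$ preserve the line ${\mathbb C}x$. If $yv=0$, both
preserve the plane $\ker y$. Either contradicts irreducibility, so
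Theorem~\ref{thm-levelt} applies.
\end{proof}

\section{Triangle groups of complex reflections}\label{sec-groups}

\subsection{Generators and parameters}

Fix an integer $p$ with $|p|\ge 2$ and complex numbers $\rho$, $\sigma$, $\tau$.
Put $q=e^{2\pi i/p}$ and
$$
M=\left(\begin{matrix}
q-1 & \rho & -\bar\tau \\
-q\bar\rho & q-1 & \sigma \\
q\tau & -q\bar\sigma & q-1 \end{matrix}\right),\qquad [v,w]=w^*Mv.
$$
The matrix $(\bar q-1)M$ is Hermitian, so that $[w,v]=-q\overline{[v,w]}$. For the
groups we consider it has signature $(2,1)$, and we identify its projective
unitary group with ${\rm PU}(2,1)$. A vector $m$ with $[m,m]=q-1$ defines a complex
reflection
$$
R_m(v)=v+[v,m]\,m,
$$
which is an isometry with eigenvalues $q,\,1,\,1$. If $g$ is an isometry and
$|\lambda|=1$, then $gR_mg^{-1}=R_{\lambda gm}$.

Let $R_j=R_{e_j}$, where $e_1,\,e_2,\,e_3$ is the standard basis, and write
$$
Q=R_1R_2R_3.
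$$
Up to scalars and a diagonal change of basis, the $R_j$ are the generators in
Section 3.2 of \cite{DPP}. We use the same letter for a matrix and for its class in
${\rm PU}(2,1)$. A subgroup of ${\rm PU}(2,1)$ is called \emph{hypergeometric} if it is
conjugate to the image of the monodromy group of an equation \eqref{eq-hyp}.

\begin{proposition}\label{prop-criterion}
Suppose at most one of $\rho$, $\sigma$, $\tau$ is zero. If $A\in{\rm PU}(2,1)$ and
$\langle R_j,A\rangle$ contains $R_1$, $R_2$ and $R_3$, then $\langle R_j,A\rangle$ is
hypergeometric.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-levelt} it is enough to show that $R_1$, $R_2$, $R_3$ act
irreducibly. Let $V\neq 0$ be an invariant subspace. It contains $e_k$ whenever
$[v,e_k]\neq 0$ for some $v\in V$. As $M$ is invertible, $V$ contains one basis vector.
As at most one pair of basis vectors is orthogonal, it contains all three.
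\end{proof}

\subsection{The lattices}

The lattices of \cite{DPP} are of two kinds.

The \emph{equilateral} lattices are the Mostow groups $\Gamma(p,t)$ and the sporadic
groups ${\mathcal S}(p,\tau)$. They have $\rho=\sigma=\tau\neq 0$, and are defined as
$\langle R_1,J\rangle$, where $J$ is an isometry of order 3 that permutes $R_1$, $R_2$,
$R_3$ cyclically under conjugation.

The others are the groups ${\mathcal T}(p,{\bf T})=\langle R_1,R_2,R_3\rangle$, for ten
triples ${\bf T}=(\rho,\sigma,\tau)$ and certain values of $p$, possibly negative; see
Tables 3.3 and 3.4 of \cite{DPP}. For each there are integers $a$, $b$, $c$ with
$$
|\sigma|=2\cos(\pi/a),\qquad |\tau|=2\cos(\pi/b),\qquad |\rho|=2\cos(\pi/c).
$$
By Proposition 2.5 of \cite{DPP}, the pairs $(R_2,R_3)$, $(R_3,R_1)$ and $(R_1,R_2)$
then satisfy braid relations of lengths $a$, $b$ and $c$ respectively. We only use
the relations of lengths 2, 3 and 4, which read $XY=YX$, $XYX=YXY$ and $XYXY=YXYX$.
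The ten triples are as follows, where $\zeta=e^{2\pi i/5}$.
$$
\begin{array}{|l|l|l|}
\hline
{\bf T} & (a,b,c) & \hbox{Further data used below} \\
\hline
{\bf S}_3,\ {\bf S}_4,\ {\bf S}_5,\ {\bf E}_3 & (2,3,n),\ 3\le n\le 6 &
{\bf S}_4=(\sqrt2,0,1) \\
{\bf S}_1,\ {\bf S}_2,\ {\bf E}_1,\ {\bf H}_1 & (3,3,4) & \\
{\bf H}_2 & (3,3,5) & {\bf H}_2=(-1-\zeta^{4},\zeta^2,\zeta^2) \\
{\bf E}_2 & (3,4,4) & {\bf E}_2=(\sqrt2,e^{i\pi/3},\sqrt2),\quad p=3,\,4,\,6,\,12 \\
\hline
\end{array}
$$
In every case at most one of $\rho$, $\sigma$, $\tau$ vanishes.

\section{Triangle lattices as monodromy groups}\label{sec-proof}

By Proposition~\ref{prop-criterion}, it remains only to generate each lattice, or a
finite extension of it, by one of the $R_j$ and one more element. Throughout,
$\omega=e^{2\pi i/3}$.

\subsection{Equilateral groups}\label{sec-equi}

These are generated by $R_1$ and $J$ by definition, so they are hypergeometric.
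Their subgroups $\langle R_1,R_2,R_3\rangle$ have index 1 or 3.

\subsection{$(2,3,n)$ and $(3,3,n)$ groups}\label{sec-braid}

The next result holds in any group.

\begin{proposition}\label{prop-braid}
Let $\Gamma=\langle R_1,R_2,R_3\rangle$ satisfy the braid relations of lengths
$(a,3,c)$.
\begin{enumerate}
\item[(1)] If $a=2$, then $\Gamma=\langle R_3,Q\rangle$.
\item[(2)] If $a=3$ and $c=4$, then $\Gamma=\langle R_2,Q\rangle$.
\item[(3)] If $a=3$ and $Q$ has odd order, then $\Gamma=\langle R_2,R_3Q\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $W=R_3Q=(R_3R_1)(R_2R_3)$, and note that $Q^2=R_1R_2W$. Conjugation by $R_2R_3$
fixes $R_3$ if $a=2$, and sends $R_2$ to $R_3$ if $a=3$. Conjugation by $R_3R_1$ sends
$R_3$ to $R_1$. Hence
$$
R_1=WR_3W^{-1}\quad\hbox{if }a=2,\qquad\qquad R_1=WR_2W^{-1}\quad\hbox{if }a=3.
$$
Since $\Gamma$ is generated by $Q$ and any two of the $R_j$, it suffices to find such
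elements in each of the three subgroups.

In (1) the subgroup contains $W$, and so it contains $R_1$.

In (2) the element $R_2R_1R_2$ commutes with $R_1$. Therefore
$R_2Q^2=(R_2R_1R_2)W$ conjugates $R_2$ to $R_1$, and the subgroup contains $R_1$.

In (3) the subgroup contains $R_1$, hence $R_1R_2W=Q^2$, hence $Q$.
\end{proof}

Parts (1) and (2) cover the first two rows of the table. Part (3) covers
${\bf H}_2$, where $Q$ has order 15 in ${\rm PU}(2,1)$ for every $p$. This order is
recorded in Table 3.3 of \cite{DPP}, and it is easy to check. The isometry $\bar qQ$
has determinant 1, so its trace determines its eigenvalues. The trace is
$$
3-|\rho|^2-|\sigma|^2-|\tau|^2+\rho\sigma\tau=\zeta^2-\zeta^4
=\zeta^2+\omega\zeta^4+\bar\omega\zeta^4.
$$
The last three terms are distinct fifteenth roots of unity with product 1, so they
are the eigenvalues. Thus all the lattices in the first three rows are
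hypergeometric.

\subsection{$(3,4,4)$ groups}\label{sec-344}

Let $\Gamma={\mathcal T}(p,{\bf E}_2)$, so that $\rho=\tau=\sqrt2$ and
$\sigma=1+\omega=-\bar\omega$. Following Section 3.2 of \cite{DPP}, define $S$ by
$$
Se_1=e_1,\qquad Se_2=-e_3,\qquad Se_3=\omega e_2+\sigma e_3=\sigma R_2e_3.
$$
Each $Se_j$ has the same norm as $e_j$, and
$$
[Se_2,Se_1]=\sqrt2,\qquad [Se_3,Se_1]=-\sqrt2,\qquad [Se_3,Se_2]=\sigma.
$$
So $S$ is an isometry. Its eigenvalues are $1,\,1,\,\omega$, and it has order 3. It
conjugates $R_1$, $R_2$, $R_3$ to $R_1$, $R_3$, $R_2R_3R_2^{-1}$. Hence $\Gamma$ has index
at most 3 in
$$
\langle\Gamma,S\rangle=\langle R_1,R_2,S\rangle.
$$

Now let $p=4$. As Parker observed, the commuting elements $S$ and $R_1$ then have
coprime orders, and $(SR_1)^4=S$. Thus
$\langle\Gamma,S\rangle=\langle R_2,SR_1\rangle$, which is hypergeometric. This
completes the proof of Theorem~\ref{thm-main}.\qed

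\medskip

The parameters of each equation are logarithms of the eigenvalues of $A$ and $R_jA$,
divided by $2\pi i$, and the proof does not require us to know them. As in \cite{BH} and
\cite{Pa}, they are allowed to be complex. For the pair in
Proposition~\ref{prop-braid}(3) they need not be real. Parker's pair for ${\bf H}_2$, which
involves a square root of $Q$, gives rational parameters, and
Proposition~\ref{prop-criterion} applies to it equally well.

\subsection{The remaining values of $p$}\label{sec-extra}

We keep the notation of Section~\ref{sec-344} and prove Theorem~\ref{thm-extra}.

\begin{proposition}
If $p=3$, then $\Gamma$ has index at most 6 in a hypergeometric group.
\end{proposition}

\begin{proof}
Here $q=\omega$. The vector $m=-(e_2+e_3)/\sqrt2$ is an $\omega$-eigenvector of $S$, and
$$
[m,m]=q-1,\qquad [m,e_1]=0,\qquad [m,e_2]=-\sqrt2\,q=[e_1,e_2].
$$
So $S=R_m$, and the linear involution $T$ that fixes $e_2$ and exchanges $e_1$ with $m$
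is an isometry. It commutes with $R_2$ and conjugates $R_1$ to $S$. Therefore
$\langle R_1,R_2,S\rangle$ has index at most 2 in $\langle R_1,R_2,S,T\rangle$. Since
$(TR_2)^3=T$, the latter group is $\langle R_1,TR_2\rangle$, and
Proposition~\ref{prop-criterion} applies.
\end{proof}

\begin{proposition}
If $p=6$ or $12$, then $\Gamma$ has finite index in a conjugate of
${\mathcal T}(p,{\bf S}_4)$.
\end{proposition}

\begin{proof}
Define a vector $n$, an index $j$ and a scalar $\lambda$ by the following table. The
second column gives the relations used in the calculation.
$$
\begin{array}{|r|l|l|l|l|}
\hline
p & \hbox{Relations} & n & j & \lambda \\
\hline
6 & \sigma=q,\ \omega=q^2=q-1 & e_2+e_3 & 2 & q \\
12 & \sigma=q^2,\ \omega=q^4=q^2-1 & R_1e_2+qe_3=\sqrt2\,e_1+e_2+qe_3 & 3 & q^2 \\
\hline
\end{array}
$$
Multiplying by $M$ gives
$$
Mn=\bigl(0,\ q(1+q),\ q-2\bigr)^t\quad(p=6),\qquad
Mn=\bigl(0,\ q^3-q-1,\ q^2(1+q)\bigr)^t\quad(p=12).
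$$
So $[n,n]$ equals $3(q-1)$ or $q^3(1+q)$ respectively, and in both cases this is
$|1+q|^2(q-1)$. Hence $m=n/(1+q)$ satisfies
$$
[m,m]=q-1,\qquad [m,e_1]=0,\qquad [m,e_j]=\lambda.
$$
Also $|[e_1,e_j]|=\sqrt2$. After multiplying its vectors by scalars of modulus one, the
basis $(e_j,e_1,m)$ therefore has the Gram matrix $M$ belonging to
${\bf S}_4=(\sqrt2,0,1)$. Thus $G=\langle R_j,R_1,R_m\rangle$ is conjugate to
${\mathcal T}(p,{\bf S}_4)$, which is a lattice for these $p$ by Table 3.4 of \cite{DPP}.

Next,
$$
R_m^2e_j=e_j+(1+q)[e_j,m]\,m=e_j-q\bar\lambda\,n.
$$
This is $-e_3$ when $p=6$ and $-\bar qR_1e_2$ when $p=12$. So $R_m^2R_jR_m^{-2}$ is $R_3$ or
$R_1R_2R_1^{-1}$ respectively, and in both cases $G$ contains $\Gamma$. The index is finite
because both groups are lattices.
\end{proof}

The group ${\mathcal T}(p,{\bf S}_4)$ is hypergeometric by Section~\ref{sec-braid}, so
Theorem~\ref{thm-extra} follows. There is no conflict with Parker's result \cite{Pa} that
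$\langle\Gamma,S\rangle$ needs three generators when $p=3$ or $6$, since we have passed to
larger groups.

\end{document}
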